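\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\hh}{\mathtt{H}}
\newcommand{\pp}{\mathtt{P}}
\newcommand{\dir}[1]{\mathsf{#1}}

\begin{document}
\title{Proteins That Are Hard to Fold Approximately\\ in the Two-Dimensional H-P Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two facts about the H-P model of protein folding on the square lattice have been known for over twenty years: (1) maximizing the number of contacts is NP-hard, and (2) one third of the maximum can be achieved in polynomial time. We ask whether every fraction below one can be achieved, and prove that it cannot unless $\mathrm{P}=\mathrm{NP}$. For some constant $\varepsilon>0$, it is NP-hard to distinguish chains that attain the parity upper bound from chains that cannot attain $1-\varepsilon$ times that bound. This holds for open and for closed chains. The proof turns the uniquely folding staircases of Aichholzer et al.\ into fasteners that bind selectively in every near-optimal folding.
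\end{abstract}

\section{Introduction}

If a protein settles into a state of least energy, then predicting its shape is an optimization problem. Energy functions are themselves only estimates, so a state of nearly least energy is a reasonable goal, and the hardness of exact optimization says little about whether that goal can be reached.

The standard combinatorial setting for this question is Dill's H-P model~\cite{Dill}. A protein is a string of hydrophobic ($\hh$) and polar ($\pp$) monomers, and a folding is a self-avoiding walk in a lattice. The aim is to create as many $\hh$--$\hh$ contacts as possible. Surveys can be found in~\cite{DO,IL}.

Finding an optimal folding is NP-hard on the square lattice, by Crescenzi et al.~\cite{CGPPY}, and on the cubic lattice, by Berger and Leighton~\cite{BL}. On the square lattice, Hart and Istrail~\cite{HI} gave a $1/4$-approximation and Newman~\cite{Newman} a $1/3$-approximation. Nayak, Sinclair and Zwick~\cite{NSZ} proved hardness of approximation for string folding, but in three dimensions, over a larger alphabet, and under randomized reductions. To our knowledge, Newman's ratio is still the best for the square lattice, and the existence of a polynomial-time approximation scheme (PTAS) has remained open.

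There is a good reason to expect such a scheme. Contacts form a planar graph, and a suitably shifted coarse grid cuts only a small fraction of them, as in Baker's method~\cite{Baker}. We show that nevertheless no scheme exists.

\begin{theorem}\label{main}
There is a constant $\varepsilon>0$ for which the following problem is NP-hard, under deterministic polynomial-time reductions. Given an H-P chain with $h$ $\hh$ nodes in even positions, distinguish between these cases:
\begin{enumerate}
\item[(i)] some folding in the square lattice has $2h$ contacts;
\item[(ii)] every folding in the square lattice has fewer than $(1-\varepsilon)2h$ contacts.
\end{enumerate}
This holds for open chains and for closed chains. In particular, the two-dimensional H-P model has no PTAS unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

Our starting point is the work of Aichholzer, Bremner, Demaine, Meijer, Sacrist\'an and Soss~\cite{ABDMSS} on unique optimal foldings. They join two strands $\hh\pp\hh\pp\cdots$ of opposite parity, and use planarity and a count of missing contacts to force the strands into a double staircase. (Foldings without missing contacts were later used for protein design in~\cite{GMS}.) We make this argument work when many strands compete for partners and a constant fraction of the contacts may be missing. The proof has three parts.
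\begin{enumerate}
\item We construct any number of pairs of strings, called \emph{pins}, such that in every near-optimal folding almost every string is in contact with its own mate (Section~\ref{sec:pins}).
\item We show that it is hard to pack almost all of a family of squares, when certain pairs of squares are required to touch (Section~\ref{sec:pack}).
\item We use pins to close a loop of the chain around a long polar string, which inflates the loop to a square. Larger loops then confine all the squares to one container (Section~\ref{sec:chain}).
\end{enumerate}
The intended contacts do not depend on the solution of the packing problem. The solution is recorded only in where the squares lie, and this is why planarity of the contacts does not help an algorithm.

\section{H-P Model}

A \emph{chain} is a path (\emph{open}) or a cycle of even length (\emph{closed}) whose nodes are labeled $\hh$ or $\pp$. We write it as a string, and call a node \emph{even} or \emph{odd} according to its position. A \emph{folding} sends the nodes to distinct points of $\mathbb Z^2$, with neighbors on the chain at Euclidean distance one. We describe foldings by steps $\dir N,\dir E,\dir S,\dir W$. A \emph{contact} is a pair of $\hh$ nodes that are neighbors in the lattice but not on the chain. The contacts form the \emph{contact graph}. As in~\cite{ABDMSS}, adding the chain edges gives the \emph{conformation graph}, which is a plane graph.

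All our strings begin and end with $\pp$ and contain no $\hh\hh$. Thus an $\hh$ node has at most two contacts, and it is \emph{saturated} if it has two. It is \emph{two-sided} if it has two contacts in opposite directions. Squares and rectangles are always axis-parallel, and from now on distances are measured in the maximum norm.

\section{General Observations and Enclosed Subchains}

We begin with some facts that hold in every folding. The first is the usual parity bound~\cite{HI,ABDMSS}.

\begin{fact}\label{parity}
If there are $h$ even $\hh$ nodes, then there are at most $2h$ contacts. If there are $2h-t$ contacts, then at most $t$ even $\hh$ nodes are unsaturated.
\end{fact}
\begin{proof}
The lattice is bipartite, so each contact has exactly one even end.
\end{proof}

\begin{fact}\label{corner}
Let $uvw$ be a path in the contact graph that is not part of a $4$-cycle of contacts. If $v$ is not two-sided and $u,w$ are saturated, then $u$ and $w$ are separated on the chain by a single $\pp$ node.
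\end{fact}
\begin{proof}
The three nodes are corners of a unit square, and its fourth corner does not hold an $\hh$ node. Every lattice neighbor of a saturated node is in contact with it or next to it on the chain. So the fourth corner is next to both $u$ and $w$ on the chain.
\end{proof}

\begin{fact}\label{box}
The width and height of the bounding box of a simple lattice cycle with $\ell$ edges sum to at most $\ell/2$. Hence the cycle encloses fewer than $(\ell/4)^2$ lattice points. The same holds if diagonals of unit squares are allowed and count as two edges each.
\end{fact}

Thus a short cycle cannot surround a long subchain. This limits the two kinds of local structure to which Fact~\ref{corner} does not apply.

\begin{lemma}\label{enclose}
Let $\mathcal A$ be a nonempty family of disjoint subchains, with $\Lambda$ nodes in total, that contains all $\hh$ nodes of one parity and none of the other. Let $\mathcal B$ be a family of disjoint subchains containing the other $\hh$ nodes. Suppose that each member of $\mathcal B$ is flanked on both sides by $\pp^{\Lambda^2}$, and that neither it nor its flanks meet a member of $\mathcal A$. Then in any folding,
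\begin{enumerate}
\item[(a)] fewer than $|\mathcal A|$ members of $\mathcal B$ contain a two-sided node, and
\item[(b)] the contact graph has fewer than $|\mathcal A|$ cycles of length $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose one two-sided node from each member of $\mathcal B$ that has one. View it as an edge between the members of $\mathcal A$ with which it has its two contacts. A multigraph on $\mathcal A$ with $|\mathcal A|$ edges has a cycle, possibly a loop. Following the chain inside each member on this cycle gives a simple lattice cycle $C$ with at most $2\Lambda$ edges.

Let $v$ be a chosen node on $C$. The cycle goes straight through $v$, so the two chain neighbors of $v$ lie on opposite sides of $C$. The member of $\mathcal B$ containing $v$, together with its flanks, meets $C$ only at $v$. One flank therefore lies inside $C$, contrary to Fact~\ref{box}.

(b) Each $4$-cycle is a unit square, and one of its diagonals has both ends in members of $\mathcal A$. If there were $|\mathcal A|$ such diagonals, we would obtain as before a simple polygon $C$ with at most $\Lambda$ vertices, made of diagonals and parts of members of $\mathcal A$. For any diagonal of $C$, the other two corners of its square are on opposite sides of $C$. The inner corner belongs to a member of $\mathcal B$. That member and its flanks are disjoint from $C$, so they lie inside it, again contrary to Fact~\ref{box}.
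\end{proof}

When we construct foldings, the next fact lets us dispose of surplus $\pp$ nodes.

\begin{fact}\label{lengthen}
If an edge of a lattice path lies alongside an unoccupied $r\times r$ array of lattice points, then the path can be lengthened within the array by any even number of nodes up to $r(r-1)$.
\end{fact}
\begin{proof}
Replacing an edge by the other three sides of a unit square adds two nodes. By such moves, push a finger of width two across the array. Then push fingers sideways from it in disjoint pairs of rows. This reaches every point outside at most one row, and we may stop at any time.
\end{proof}

\section{Selectively Binding Staircases}\label{sec:pins}

A \emph{pin} is a pair $(X,Y)$ of strings, each of which begins and ends with $\hh$ and has all its $\hh$ nodes in positions of one parity. Consider pins $(X_1,Y_1),\dots,(X_M,Y_M)$ of total length $\mu$. An \emph{assembly} of these pins is an open chain that lists the $2M$ strings in any order, with a \emph{run} of at least $\mu$ $\pp$ nodes before, after and between them, so that the $\hh$ nodes of every $X_i$ are even and those of every $Y_i$ are odd. In a folding, pin $i$ is \emph{fastened} if there is a contact between $X_i$ and $Y_i$.

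\begin{theorem}\label{pins}
For every $\delta>0$ there is an $\varepsilon>0$ such that, given $M$, one can construct $M$ pins with the following properties in time polynomial in $M$.
\begin{enumerate}
\item[(a)] Each pair $X_i,Y_i$ has a joint folding that saturates every $\hh$ node of $X_i$. It stays self-avoiding if $X_i$ arrives along a ray from the south and leaves along a ray to the east, while $Y_i$ arrives from the north and leaves to the west.
\item[(b)] In any folding of any assembly with at least $(1-\varepsilon)2h$ contacts, all but at most $\delta M$ pins are fastened.
\end{enumerate}
\end{theorem}

We will spell a codeword along each pin, writing each letter as the length of a staircase. Lemma~\ref{enclose}, applied at two scales, forces most staircases to form, and counting forces their two sides to spell the same letter. Planarity then shows that few letters are matched across different pins. Codes were already used in folding reductions in~\cite{CGPPY,NSZ}. Ours is the familiar greedy code for insertions and deletions (cf.~\cite{SZ}).

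Let $\eta=1/\lceil 48/\delta\rceil$ and $q=8^{1/\eta}$. Fix $\varepsilon>0$ and an integer $R\ge2$, depending only on $\delta$, such that
\begin{equation}\label{constants}
16q^2\left(12q\varepsilon+\frac{14q+3}{R}\right)\le\frac\delta2 .
\end{equation}
Let $K=\max(R,\lceil\log_2M\rceil+2)$.

\begin{fact}\label{code}
One can find in polynomial time words $w_1,\dots,w_M\in\{1,\dots,q\}^K$ such that, for $i\ne j$, every common subsequence of $w_i$ with $w_j$, or with the reverse of $w_j$, is shorter than $\eta K$.
\end{fact}
\begin{proof}
A random word has a common subsequence of length $\lceil\eta K\rceil$ with a fixed word with probability at most $4^Kq^{-\eta K}=2^{-K}$. Since $2M2^{-K}<1$, the words can be chosen one by one, by searching all $q^K$ candidates. This number is polynomial in $M$.
\end{proof}

A \emph{cluster} of size $b$ is the string $(\hh\pp)^{b-1}\hh$. The \emph{even cluster} for the letter $a$ has size $3(q+a)$, and the \emph{odd cluster} for $a$ has size $3(q+a)+1$. We build the pins in three steps.
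\begin{itemize}
\item A \emph{rod} for $w_i$ consists of the odd clusters for the letters of $w_i$, separated by $\pp^3$. We use $R$ rods for each $i$. Let $\Lambda_1$ be the total length of all $MR$ rods.
\item The string $X_i$ consists of the even clusters for the letters of $w_i$, repeated $R$ times, with consecutive clusters separated by $\pp^{2\Lambda_1^2+5}$. The subchain spelling one copy of $w_i$ is a \emph{block}. Let $\Lambda_2$ be the total length of all the $X_i$.
\item The string $Y_i$ is obtained by joining the $R$ rods for $w_i$ with copies of $\pp^{2\Lambda_2^2+3}$, and reversing the result.
\end{itemize}
All lengths are polynomial in $M$, and $\mu\ge\Lambda_2^2\ge\Lambda_1^2$.

\begin{figure}[htbp]\centering
\begin{tikzpicture}[scale=.5]
\draw[gray!55,line width=2.5pt] (0,0)--(1,0)--(1,1)--(2,1)--(2,2) (4,4)--(5,4)--(5,5)--(6,5)--(6,6);
\draw[thick,<-] (-1.5,0)--(0,0)--(0,1)--(1,1)--(1,2)--(2,2)--(2,5)--(3,5)--(3,4)--(4,4)--(4,5)--(5,5)--(5,6)--(6,6)--(6,7.3) node[right]{$Y$};
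\draw[thick,->] (1,-1.3) node[right]{$X$}--(1,0)--(2,0)--(2,1)--(6,1)--(6,2)--(5,2)--(5,4)--(6,4)--(6,5)--(7.5,5);
\foreach \x/\y in {0/0,1/0,1/1,2/1,2/2,4/4,5/4,5/5,6/5,6/6} \draw[fill=white] (\x,\y) circle (.17);
\end{tikzpicture}
\caption{Two shortened staircases of a pin. Circles are $\hh$ nodes and gray edges are contacts.}\label{fig:pin}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{pins}(a)]
Read $Y_i$ backward, so that its clusters correspond to those of $X_i$. Suppose the current pair has sizes $b+1$ and $b$, and the odd cluster starts at $(t,t)$. Fold the odd cluster as $(\dir{NE})^b$. Fold the even cluster as $(\dir{EN})^{b-1}$, starting at $(t+1,t)$. Every even $\hh$ node then has two contacts (Figure~\ref{fig:pin}).

Cross a separator $\pp^{2\ell+3}$ of $Y_i$ by $\dir N^{\ell+2}\dir E\,\dir S^\ell\dir E$, and a separator $\pp^{2\ell+5}$ of $X_i$ by $\dir E^{\ell+3}\dir N\,\dir W^\ell\dir N^2$. This leads to the starting points of the next pair, with $t$ increased by $b+2$. Including the rays, $Y_i$ is $x$-monotone and lies in $y\ge x$, while $X_i$ is $y$-monotone and lies in $y<x$. Neither immediately reverses a step, so the folding is self-avoiding.
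\end{proof}

For the rest of this section, fix a folding as in part (b). Let $J=MRK$ be the number of even clusters. Call an even cluster \emph{regular} if each of its $\hh$ nodes is saturated, is not two-sided, lies on no $4$-cycle of contacts, and has no contact with a two-sided node. Let $z$ be the number of even clusters that are not regular.

\begin{lemma}\label{regular}
We have $16q^2z\le\delta J/2$.
\end{lemma}
\begin{proof}
Since $h\le6qJ$, at most $12q\varepsilon J$ even $\hh$ nodes are unsaturated, by Fact~\ref{parity}. Apply Lemma~\ref{enclose} with the rods as $\mathcal A$ and the even clusters as $\mathcal B$. At most $MR$ even clusters have a two-sided node, and at most $2MR$ meet a $4$-cycle of contacts.

Apply the lemma again with the $X_i$ as $\mathcal A$ and the rods as $\mathcal B$. At most $M$ rods have a two-sided node. A rod has at most $7qK$ $\hh$ nodes, so these rods have at most $14qKM$ contacts. Altogether $z\le(12q\varepsilon+3/K+14q/R)J$, and (\ref{constants}) applies.
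\end{proof}

\begin{lemma}\label{partners}
All but at most $\delta J/2$ of the even clusters can be assigned distinct odd clusters as partners, so that partners are in contact and spell the same letter.
\end{lemma}
\begin{proof}
Let $C$ be a regular cluster of size $b$, and consider the graph formed by its $2b$ contacts. This graph turns at every node of degree two. A cycle in it would have two consecutive turns in the same direction, giving a $4$-cycle of contacts that meets $C$. So the graph is a union of $p_C\ge1$ paths, and it has $b+p_C$ odd nodes.

By Fact~\ref{corner}, no odd node is in contact with two different regular clusters. The total number of odd $\hh$ nodes is the sum of $b+1$ over all even clusters. It follows that $\sum_C(p_C-1)\le7qz$, where the sum is over regular clusters. Call $C$ \emph{zipped} if it is regular and $p_C=1$. At most $8qz$ even clusters are not zipped.

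The contacts of a zipped cluster $C$ form a path $o_0e_1o_1\cdots e_bo_b$, with each $e_j$ in $C$. The nodes $o_1,\dots,o_{b-1}$ are saturated, so by Fact~\ref{corner} they all lie in one odd cluster $\phi(C)$. The map $\phi$ is injective, because $b-1\ge3q+2$ and an odd cluster has size at most $6q+1$. If $C$ spells $a$ and $\phi(C)$ spells $a'$, then $3(q+a')+1\ge3(q+a)-1$, and so $a'\ge a$.

The even and odd clusters spell the same multiset of letters. Hence the sum of $a'-a$ over the zipped clusters is at most the sum of the letters of the other even clusters, which is at most $8q^2z$. Thus all but at most $8qz+8q^2z\le16q^2z$ even clusters are zipped and have $a'=a$. Now use Lemma~\ref{regular}.
\end{proof}

\begin{lemma}\label{cross}
At most $\delta J/2$ even clusters have their partner in a different pin.
\end{lemma}
\begin{proof}
Choose one contact for each pair of partners. Join a block to a rod if a chosen contact runs between them. The resulting simple bipartite graph has $2MR$ vertices and is a minor of the conformation graph. It is therefore planar, and has at most $4MR$ edges.

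Suppose that $t$ chosen contacts join a block of $X_i$ to a rod of $Y_j$, where $i\ne j$. Thicken the block and the rod to disjoint disks. On the sphere, the contacts are disjoint arcs across the annulus between the disks, so they meet both boundaries in the same cyclic order. A trip around either disk follows its subchain once forward and once backward. Hence some $t/2$ or more of the arcs are met in monotone order along the block. Their sequence splits into at most three stretches, each monotone along the rod. Partners are distinct and spell equal letters, so $w_i$ has a common subsequence of length at least $t/6$ with $w_j$ or its reverse.

By Fact~\ref{code}, $t<6\eta K$. The total is at most $24\eta J\le\delta J/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pins}(b)]
By Lemmas~\ref{partners} and~\ref{cross}, at most $\delta MRK$ even clusters lack a partner in their own pin. Each unfastened pin has $RK$ such clusters.
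\end{proof}

\section{Squares That Are Hard to Pack}\label{sec:pack}

Our reduction starts from bounded three-dimensional matching. An instance consists of disjoint sets $A_1,A_2,A_3$ of size $n$ and a set $T\subseteq A_1\times A_2\times A_3$, with every element in at most three triples. A \emph{matching} is a set of disjoint triples of $T$, and it is \emph{perfect} if it has size $n$.

\begin{theorem}[Petrank~\cite{Petrank}]\label{gap}
For some constant $0<\alpha<1$, it is NP-hard to distinguish instances with a perfect matching from instances in which every matching has size at most $(1-\alpha)n$.
\end{theorem}

We may assume that every element is in some triple. After taking $12|T|$ disjoint copies of the instance, we may also assume that $|T|=12k^2$ for an integer $k$. Then $4k^2\le n\le12k^2$.

A \emph{piece} is a set of squares of given sizes, some pairs of which are required to touch. A \emph{packing} of pieces places all their squares with disjoint interiors, so that each required pair has a point in common.

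\begin{theorem}\label{pack}
From $T$ one can construct in polynomial time an integer $S=n^{O(1)}$ and $61k^2$ pieces, comprising $133k^2$ squares with integer sides at most $S$, such that the following hold.
\begin{enumerate}
\item[(a)] If $T$ has a perfect matching, then all the pieces can be packed in $[0,S]^2$ with integer coordinates, each piece forming a simple polygon.
\item[(b)] If all but $p$ pieces can be packed in a rectangle of area at most $(S+1)^2$, then $T$ has a matching of size at least $n-10^7(p+1)$.
\end{enumerate}
\end{theorem}

We first encode $T$ by numbers, adapting the reduction to 4-Partition in~\cite{GJ}. Number the elements of each $A_i$ from $1$ to $n$. Let $e_1,\dots,e_8$ be the unit vectors of $\mathbb Z^8$, and let $(\kappa_1,\kappa_2,\kappa_3)=(1,1,-2)$. There are five classes of $|T|$ \emph{items} each.
\begin{itemize}
\item For $i=1,2,3$, an element $a\in A_i$ lying in $d$ triples contributes to class $i$ one \emph{real} item $e_i+ae_{4+i}+\kappa_ie_8$ and $d-1$ \emph{spare} items $e_i+ae_{4+i}$.
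\item A triple $(a_1,a_2,a_3)$ contributes $e_4-a_1e_5-a_2e_6-a_3e_7$ to class $4$, and $-e_1-e_2-e_3-e_4$ to class $5$.
\end{itemize}
Reading the coordinates as digits in base $20n$ turns each item into an integer of absolute value at most $\xi=(20n)^8$. A signed sum of five items has coordinates of absolute value at most $10n$, so it vanishes as an integer exactly when it vanishes as a vector.

\begin{fact}\label{items}
(a) If $T$ has a perfect matching, then the items can be split into quintuples of sum zero.

(b) Suppose that $\pm x_1\pm\dots\pm x_5=0$ for five items, not necessarily distinct. Then the signs agree and there is one item from each class. If the item of class $1$ is real, then so are those of classes $2$ and $3$, and their elements form a triple of $T$.
\end{fact}
\begin{proof}
(a) Group the two items of each triple with one item of each of its elements. Use real items for the triples of the matching, and spare items for the others.

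(b) The first four coordinates show that the signed number of items is the same in all five classes. These five numbers have an odd sum, so none is zero. Hence each class occurs once, always with the same sign. The next three coordinates identify the triple, and the last gives the claim about real items.
\end{proof}

Let $U=1000k^2\xi$, $V=U+\xi$ and $S=k(5U+24V)$. We use two kinds of pieces.
\begin{itemize}
\item For each of the $60k^2$ items $x$ there is a \emph{domino}. It has a \emph{plus} square of side $U+x$ and a \emph{minus} square of side $U-x$, which must touch. These squares are \emph{small}.
\item There are $k^2$ \emph{frames}. Each has a \emph{hub} of side $5U+12V$, and four groups of three \emph{posts} of side $6V$. The posts of a group must touch each other and the hub.
\end{itemize}
Using each number with both signs turns capacity constraints into equations. The same device appears in hardness proofs for vector and rectangle packing~\cite{Woeginger,BCKS}.

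\begin{figure}[htbp]\centering
\begin{tikzpicture}[scale=.12]
\draw[fill=gray!15] (0,0) rectangle (17,17);
\foreach \x/\y in {-6/-6,0/-6,-6/0,11/-6,17/-6,17/0,17/11,17/17,11/17,0/17,-6/17,-6/11}
\draw[fill=gray!40] (\x,\y) rectangle ++(6,6);
\node at (8.5,8.5) {hub};
\end{tikzpicture}
\caption{A frame and its four slits.}\label{fig:frame}
\end{figure}

\begin{fact}\label{frame}
In any packing:
\begin{enumerate}
\item[(a)] A frame covers a square of side $5U+24V$, its \emph{outline}, except for four \emph{slits} of width $5U$ and depth $6V$, as in Figure~\ref{fig:frame}.
\item[(b)] Only small squares meet the interior of a slit, and the outlines have disjoint interiors.
\item[(c)] Each slit is within distance $2V$ of at most one other slit.
\end{enumerate}
\end{fact}
\begin{proof}
(a) Pairwise intersecting squares have a common point, as one sees by projecting on the axes. The hub and the three posts of a group each occupy at least one quadrant at such a point, hence exactly one. So the four groups surround the four corners of the hub.

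(b) A square meeting the interior of a slit must fit between its two walls, so it is small. If two outlines overlapped, a corner post of one would meet the interior of the other, which is now impossible.

(c) Two slits of one frame are at least $6V$ apart. Let $2\rho=5U+24V$, and consider the top slit of a frame centered at the origin. Suppose that a frame centered at $(x,y)$ has a slit within distance $2V$ of it. Then $|x|\le 5U/2+2V+\rho<2\rho$ and $y\ge-8V$, so (b) gives $y\ge2\rho$. Only the bottom slit of this frame can be low enough. Hence $|x|\le5U+2V$ and $2\rho\le y\le2\rho+2V$. By (b), this region contains at most one center.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pack}]
(a) Arrange the frames in a $k\times k$ array. Divide each slit into three bands of width $5U$ and depth $2V$, and give each of these $12k^2$ bands one quintuple from Fact~\ref{items}(a). Line up its plus squares along one side of the midline of the band, and its minus squares in the same order along the other side. Both rows have length $5U$. The two squares of each domino share a segment of length at least $U-10\xi$.

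(b) The pieces have total area at least $S^2-120k^2U\xi$, and each has area at most $900U^2$. The uncovered area of the rectangle is therefore at most
\[
2S+1+120k^2U\xi+900pU^2\le(900p+1)U^2 .
\]
Call a slit \emph{good} if its frame is packed and less than $U^2/4$ of its area is uncovered. Of the $4k^2$ slits, the number $b$ that are not good is at most $4p+4(900p+1)\le3604(p+1)$.

In a good slit, draw the six segments from wall to wall at distances $y,y+V,\dots,y+5V$ from the hub. Here $0<y<V/2$, and we exclude the finitely many $y$ for which a segment is collinear with a side of a square. A segment cannot pass through six squares, since $6(U-\xi)>5U$. If it passes through four or fewer, then a length of at least $5U-4V\ge U/2$ is uncovered. Integrating over $y$, we find a value for which all six segments pass through five squares. Fix it. We obtain six \emph{rows} of five small squares, and the sides in each row sum to at most $5U$.

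No square is in two rows. Within a slit this holds because the segments are $V$ apart. For different slits it follows from Fact~\ref{frame}, because each segment lies more than $V/2$ inside its outline. So exactly $30b$ of the $120k^2$ small squares are in no row.

Join two good slits if some domino has one square in a row of each. By Fact~\ref{frame}(c), each component of this graph has at most two slits. Discard the at most $30b$ components that have a square whose mate is in no row. The rows of any remaining component consist of whole dominoes, so the average side there is $U$. Each of these rows must then have sum exactly $5U$. Thus at most $30(b+60b)\le10^7(p+1)$ small squares fail to lie in a row of sum $5U$.

Consider the $n$ plus squares of the real items of class $1$. If one of them lies in a row of sum $5U$, then by Fact~\ref{items}(b) that row contains the plus squares of the real items of a triple of $T$. Different squares of class $1$ give different rows, and therefore disjoint triples.
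\end{proof}

\section{Chains That Are Hard to Fold}\label{sec:chain}

We now translate the pieces into a single chain. After describing it, we prove Theorem~\ref{main} in two steps.
\begin{enumerate}
\item A folding with few unfastened pins yields a packing of most of the pieces (Lemmas~\ref{inside} and~\ref{sound}).
\item A packing of all the pieces yields a folding that saturates every even $\hh$ node (Lemmas~\ref{plan} and~\ref{complete}).
\end{enumerate}

Let $N=61k^2$ be the number of pieces. Take $M=402k^2$ pins from Theorem~\ref{pins}, with $\delta=\alpha/(402\cdot10^7)$, and let $\mu$ be their total length. Let $c\ge10$ be the absolute integer constant of Lemma~\ref{plan} below. Let $\lambda$ be the least odd integer that is at least $100c(\mu+S^2)$, and put
\[
g=10N,\qquad \sigma=2cg\lambda,\qquad \Delta=4M\sigma,\qquad D=100g^2S\Delta,\qquad L=\lambda D .
\]
All these numbers are polynomial in $n$, and $g\le S^2$. One unit of the packing will correspond to $L$ lattice steps.

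A \emph{link} is the run $\pp^\sigma$, and we write it as a dot. A \emph{balloon} with \emph{content} $F$ and \emph{skin} $B$ is the string
\[
X\cdot X'\cdot X''\;F\;Y'\;B\;Y''\cdot Y ,
\]
where $(X,Y)$, $(X',Y')$ and $(X'',Y'')$ are three pins used nowhere else (Figure~\ref{fig:balloon}). Write $\langle s\rangle$ for the run $\pp^{sL+\sigma}$. The chain is built as follows.
\begin{itemize}
\item A square of side $s$ becomes a balloon of \emph{size} $s$, whose content is the \emph{filler} $\pp^{(sL-\sigma)^2}$. Unless the square is a hub, the skin is $\langle4s\rangle$.
\item A domino becomes its two balloons, joined by a link.
\item A frame becomes the balloon of its hub, with skin
\[
\langle s/2\rangle\,G_1\,\langle s\rangle\,G_2\,\langle s\rangle\,G_3\,\langle s\rangle\,G_4\,\langle s/2\rangle .
\]
Here $s$ is the (even) side of the hub, and $G_i$ consists of the three balloons of the $i$th group of posts, joined by links.
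\item List the $N$ pieces in any order, with a \emph{tether} $\pp^{2cS^2L}$ before, after and between them. This string is the content of the first of $k^2$ \emph{outer} balloons. The content of each later outer balloon is the previous one, with a link at each end. Every outer balloon has size $S$ and skin $\langle4S\rangle$.
\item Put a \emph{tail} $\pp^{2S^2L^2}$ at each end of the last outer balloon.
\end{itemize}
Finally, working from left to right, lengthen each run by at most one node so that the chain is an assembly of even length. Call the result $Z$. It has $134k^2$ balloons and so uses all $M$ pins. Joining its two ends gives a closed chain $Z^\circ$, in which the two tails form one run.

\begin{figure}[htbp]\centering
\begin{tikzpicture}[scale=.85]
\draw[gray!55,line width=3pt] (0,1)--(.8,1) (-.8,2)--(0,2) (0,3.2)--(.8,3.2);
\draw[thick,->] (0,.2)--(0,4)--(-2,4)--(-2,2.6)--(-.8,2.6)--(-.8,1.5)--(-2.8,1.5)--(-2.8,4.7)--(.8,4.7)--(.8,.2);
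\foreach \x/\y in {0/1,.8/1,0/2,-.8/2,0/3.2,.8/3.2} \draw[fill=white] (\x,\y) circle (.08);
\node[left] at (0,1) {$u$}; \node[right] at (.8,1) {$v$};
\node[right] at (0,2) {$u'$}; \node[left] at (-.8,2) {$v'$};
\node[left] at (0,3.2) {$u''$}; \node[right] at (.8,3.2) {$v''$};
\node[right] at (-2,3.5) {$F$}; \node[left] at (-2.8,3.5) {$B$};
\end{tikzpicture}
\caption{A balloon. The contacts $uv$, $u'v'$ and $u''v''$ belong to its three pins.}\label{fig:balloon}
\end{figure}

In a folding of $Z$, call a balloon \emph{intact} if its three pins and all pins in its skin are fastened. For an intact balloon, choose contacts $uv$, $u'v'$, $u''v''$ of its pins, with $u\in X$, $u'\in X'$ and $u''\in X''$. Its \emph{rim} is the simple lattice cycle that follows the chain from $u'$ to $u''$, crosses to $v''$, follows the chain back through the skin to $v'$, and crosses to $u'$. In the case of a hub, the rim bypasses each post by taking the contact $uv$ of that post.

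The pins, the links, and the excess of each run $\langle s\rangle$ over $sL$ account for at most $\mu+2M(\sigma+1)\le\Delta$ nodes in all. So the rim of a balloon of size $s$ has length at most $4sL+\Delta$.

\begin{lemma}\label{inside}
The content of an intact balloon lies inside its rim.
\end{lemma}
\begin{proof}
Consider two paths in the conformation graph. The first follows the chain from $u''$ through the content to $v'$. The second goes back from $u'$ to $u$, crosses to $v$, and goes back to $v''$. They are disjoint, and they meet the rim only at their ends. These ends alternate around the rim, in the order $u',u'',v'',v'$. By planarity, the paths lie on opposite sides of the rim.

The part of $Z$ up to $u$ misses the rim, so it lies on the side of the second path. It contains a tail of at least $2S^2L^2$ nodes, whereas the rim has length at most $5SL$. By Fact~\ref{box}, that side is the outside.
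\end{proof}

\begin{lemma}\label{sound}
If a folding of $Z$ has $p<k^2$ unfastened pins, then all but at most $p$ pieces can be packed in a rectangle of area at most $(S+1)^2$.
\end{lemma}
\begin{proof}
Discard every piece with an unfastened pin. To each remaining square, associate the bounding box of its rim. Some outer balloon is intact, and by Lemma~\ref{inside} the bounding box $Q_0$ of its rim contains all these boxes. The width and height of $Q_0$ sum to at most $2SL+\Delta$.

Suppose the box for a square of side $s$ has width $a$ and height $b$. It contains the unit squares centered at the nodes of its filler, and these have total area at least $(sL-\Delta)^2$. With Fact~\ref{box}, this gives
\[
(sL-\Delta)^2\le ab\le\Bigl(\frac{a+b}2\Bigr)^2\le\Bigl(sL+\frac\Delta4\Bigr)^2 .
\]
The outer terms differ by at most $3SL\Delta$. So $(a-b)^2\le12SL\Delta$, and both $a$ and $b$ are within $\Delta+\sqrt{3SL\Delta}$ of $sL$. Moreover, the filler covers all of its box except for an area of at most $3SL\Delta$. Different fillers are disjoint, so two boxes overlap in area at most $6SL\Delta$. On one of the axes, their projections therefore overlap in length at most $\sqrt{6SL\Delta}$.

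If two squares are required to touch, then their rims are connected in the conformation graph using only nodes of pins and links. Their boxes are thus within distance $\Delta$.

Now divide all coordinates by $L$, and put $\zeta=3\sqrt{S\Delta/L}\le0.3/g$. The side lengths, the separation of each pair along some axis, and the touching conditions are all expressed by inequalities $z\le z'+m$, where $z,z'$ are coordinates of boxes and $m$ is an integer. We have shown that each holds up to an error of $\zeta$.

Counting $Q_0$, there are at most $4(133k^2+1)\le g$ coordinates. Since $2\zeta g<1$, there is a shift $\tau$ such that $z+\tau$ is farther than $\zeta$ from the integers for every coordinate $z$. Then $z\le z'+m+\zeta$ implies $\lfloor z+\tau\rfloor\le\lfloor z'+\tau\rfloor+m$. Replacing each $z$ by $\lfloor z+\tau\rfloor$ gives an exact packing inside the rounded $Q_0$. The width and height of that rectangle sum to at most $2S+2$.
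\end{proof}

For the converse, we first draw $Z^\circ$ without regard to the exact lengths of its runs. In a \emph{plan}, the pins are distinct lattice points, and each run is a lattice path between the pins at its ends. The paths do not meet themselves or each other, except at these ends. Around the point of a pin $(X,Y)$, the four paths must occur in the cyclic order: into $X$, out of $X$, into $Y$, out of $Y$. Either orientation is allowed.

A \emph{reservoir} for a run is a lattice square whose boundary contains an edge of that run. Its interior must miss the plan, and its boundary must miss all pins and all other runs.

\begin{lemma}\label{plan}
There is an absolute constant $c$ such that the following holds whenever $D\ge100cg$ is a multiple of $2g$. If $T$ has a perfect matching, then there is a plan in which every run has length at least $2$, and
\begin{enumerate}
\item[(a)] the links, the fillers and the tail have length at most $cg$;
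\item[(b)] each run $\langle s\rangle$ has length between $sD-cg$ and $sD+cg$;
\item[(c)] each tether has length between $D/2+1$ and $cS^2D$;
\item[(d)] the fillers and the tail have pairwise disjoint reservoirs, of side at least $sD-cg$ for the filler of a square of side $s$, and at least $3SD$ for the tail.
\end{enumerate}
\end{lemma}
\begin{proof}
All implied constants in this proof are absolute. Magnify the packing of Theorem~\ref{pack}(a) by $D$. Let $\Pi_1,\dots,\Pi_N$ be the polygons of the pieces, in their order along the chain. The \emph{core} of $\Pi_j$ is the set of its points at distance at least $g$ from its boundary.

\emph{One balloon.} Contracting the three contacts of Figure~\ref{fig:balloon} gives the required cyclic order at each pin. Draw this fixed pattern in the lattice and stretch its skin. In this way a balloon can be drawn in any large square, with its pins, links and filler within $O(1)$ of a chosen boundary point, and with its skin following the rest of the boundary. The two free ends lie on the boundary near the chosen point, and by mirroring we can have them in either order. The filler has a reservoir whose side is $O(1)$ less than that of the square.

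\emph{The pieces.} Move the sides of every packed square inward by $3g$, and draw its balloon in the smaller square. For a domino, choose boundary points facing each other near the middle of the common segment, and draw the link across the gap. For a frame, choose the midpoint of a side for the hub, and for each post choose the corner at which its group meets the hub. At each corner of the hub, cut the skin and lead it through the three posts in their order around that corner. These connections have length $O(g)$.

In both cases the drawing is at distance at least $2g$ from the boundary of the core, and its two free ends are on its outer face. Through the annulus around the drawing, we can lead these ends to any two lattice points on the boundary of the core, by disjoint paths of length $O(SD)$. These paths will be parts of tethers.

\emph{The tethers.} The pieces must be visited in an order unrelated to their positions. We route the tethers in parallel around a tree, in the spirit of Pach and Wenger~\cite{PW}. Take the grid of spacing $D$ in $[0,SD]^2$, and delete the vertices and edges interior to the polygons. What remains is connected, since a path can detour along the boundary of any polygon. Choose vertex-disjoint grid edges $f_0,\dots,f_N$, with $f_0$ on the bottom side of the container and $f_j$ on the boundary of $\Pi_j$. A greedy choice works, since each edge excludes at most seven edges and every polygon has more than $7(N+1)$ boundary edges. Extend these edges to a spanning tree $\Theta_0$.

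The \emph{stem} of $\Pi_j$ is the perpendicular segment of length $g$ from the midpoint of $f_j$ to the core. Let $\Theta_j$ be the union of $\Theta_0$ with the first $j$ cores and their stems. For $0\le j\le N$, let $\gamma_j$ be the set of points at distance exactly $j+1$ from $\Theta_j$. The set $\Theta_j$ is connected and has no holes, its corners have coordinates divisible by $g$, and $j+1<g/2$. Hence $\gamma_j$ is a simple lattice cycle, of length $O(S^2D)$. These cycles are strictly nested. They avoid all cores, and the core of $\Pi_j$ lies between $\gamma_{j-1}$ and $\gamma_j$.

The \emph{entrance} of $\Pi_j$ is the part of its stem from $\gamma_{j-1}$ to the core. Its \emph{exit} is a parallel segment at distance $g$ from the stem, which has length $j+1$ and leads from the core to $\gamma_j$. Both lie between $\gamma_{j-1}$ and $\gamma_j$. Connect the free ends of the piece to its entrance and exit.

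All the cycles pass horizontally below the midpoint of $f_0$. Cut a gap of width $2g$ in each of them there. For $0<j<N$, the tether from piece $j$ to piece $j+1$ follows the exit of $\Pi_j$, the cut cycle $\gamma_j$, and the entrance of $\Pi_{j+1}$. The first tether comes up through the gap and follows $\gamma_0$ from its left end to the entrance of $\Pi_1$. The last follows $\gamma_N$ from the exit of $\Pi_N$ to the right end of $\gamma_N$, and leaves downward. Each tether has its own cycle, so the tethers are disjoint. Each passes within $3g$ of the midpoints of two different edges $f_i$, so its length is at least $D-6g\ge D/2+1$.

\emph{The outer balloons.} The drawing so far lies in a square of side $SD+O(g)$, with its two ends together at the bottom. Draw the outer balloons around it one at a time, with the previous drawing in the place of the reservoir. Each enlarges the square by $O(1)$, and there are $k^2\le g$ of them. So every skin has length $4SD+O(g)$. Join the last two ends by a short tail, and put its reservoir below the drawing.
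\end{proof}

\begin{lemma}\label{complete}
If $T$ has a perfect matching, then $Z^\circ$ has a folding with $2h$ contacts.
\end{lemma}
\begin{proof}
Magnify the plan by $\lambda$. Each of its lattice points becomes the center of a \emph{cell} of $\lambda\times\lambda$ lattice points. Near the center of the cell of each pin, place the folding of Theorem~\ref{pins}(a), with the $\hh$ nodes of $X$ at points of even coordinate sum. By the condition on cyclic order, a rotation or reflection makes its four rays point along the correct four paths. Since $\lambda\ge100\mu$, one short sideways detour on each ray brings it to the midpoint of its side of the cell.

We now have a self-avoiding cycle in which every $\hh$ node of every $X_i$ is saturated. A run of length $\ell$ in the plan has received between $\lambda(\ell-1)$ and $\lambda(\ell+1)$ nodes. By Lemma~\ref{plan}, this is at most its length in $Z^\circ$. The shortfall is even, because the $\hh$ nodes at its ends occupy lattice points of their own parity. We make up the shortfall by Fact~\ref{lengthen}.

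In each of the $\ell-1$ cells that it does not share with a pin, a run passes alongside an empty quadrant of side $(\lambda-1)/2$. This quadrant can absorb $\lambda^2/5$ nodes. One cell is enough for a link or a run $\langle s\rangle$, whose shortfall is at most $2\sigma+1\le\lambda^2/5$. A tether has at least $D/2$ such cells, and they can absorb $\lambda L/10>2cS^2L+1$ nodes.

The interior of the magnified reservoir of a filler is an array of side at least $sL-cg\lambda-1\ge sL-\sigma+1$, which is large enough. For the tail, the array has side at least $3SL-1$, and it must absorb at most $4S^2L^2+2$ nodes. All the regions used are disjoint, so every run can be given its exact length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varepsilon$ be the constant that Theorem~\ref{pins} provides for our $\delta$. The chains $Z$ and $Z^\circ$ are computed from $T$ in polynomial time. We may assume that $3\alpha k^2>10^7$, since smaller instances can be solved directly. Every folding of $Z^\circ$ is also a folding of $Z$, with the same contacts.

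If $T$ has a perfect matching, then both chains have a folding with $2h$ contacts, by Lemma~\ref{complete}. Conversely, suppose that either chain has a folding with at least $(1-\varepsilon)2h$ contacts. By Theorem~\ref{pins}, the number of unfastened pins is at most $\delta M=\alpha k^2/10^7<k^2$. By Lemma~\ref{sound} and Theorem~\ref{pack}, there is a matching of size at least
\[
n-\alpha k^2-10^7>n-4\alpha k^2\ge(1-\alpha)n .
\]
The result follows from Theorem~\ref{gap}.
\end{proof}

\section{Conclusions and Directions for Future Work}

We have shown that, on the square lattice,
\begin{enumerate}
\item two kinds of monomer suffice to build arbitrarily many pairs of strings that bind selectively in near-optimal foldings, and
\item the maximum number of contacts is NP-hard to approximate within some constant factor, even on chains that attain the parity bound.
\end{enumerate}

Our $\varepsilon$ is extremely small, and we have not tried to optimize it. The best achievable ratio lies between Newman's $1/3$ and $1-\varepsilon$, unless $\mathrm{P}=\mathrm{NP}$. Narrowing this range is the most evident next problem.

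Our chains are almost entirely polar, and the long polar strings are essential to both Lemma~\ref{enclose} and the balloons. It remains possible that there is an approximation scheme when the polar strings have bounded length, or when the error is measured against the length of the chain.

Finally, the pins depend on parity, and the balloons depend on the fact that a lattice cycle enclosing nearly the largest possible area is nearly a square. Both ingredients would have to be replaced to treat the triangular lattice.

\begin{thebibliography}{99}\small
\bibitem{ABDMSS} O. Aichholzer, D. Bremner, E. D. Demaine, H. Meijer, V. Sacrist\'an, and M. Soss. Long proteins with unique optimal foldings in the H-P model. \emph{Comput. Geom.} 25:139--159, 2003. arXiv:cs/0201018.
\bibitem{Baker} B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41:153--180, 1994.
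\bibitem{BCKS} N. Bansal, J. R. Correa, C. Kenyon, and M. Sviridenko. Bin packing in multiple dimensions: inapproximability results and approximation schemes. \emph{Math. Oper. Res.} 31:31--49, 2006.
\bibitem{BL} B. Berger and T. Leighton. Protein folding in the hydrophobic-hydrophilic (HP) model is NP-complete. \emph{J. Comput. Biol.} 5:27--40, 1998.
\bibitem{CGPPY} P. Crescenzi, D. Goldman, C. Papadimitriou, A. Piccolboni, and M. Yannakakis. On the complexity of protein folding. \emph{J. Comput. Biol.} 5:423--465, 1998.
\bibitem{DO} E. D. Demaine and J. O'Rourke. \emph{Geometric Folding Algorithms}. Cambridge University Press, 2007.
\bibitem{Dill} K. A. Dill. Theory for the folding and stability of globular proteins. \emph{Biochemistry} 24:1501--1509, 1985.
\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{GMS} A. Gupta, J. Ma\v nuch, and L. Stacho. Structure-approximating inverse protein folding problem in the 2D HP model. \emph{J. Comput. Biol.} 12:1328--1345, 2005.
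\bibitem{HI} W. E. Hart and S. Istrail. Fast protein folding in the hydrophobic-hydrophilic model within three-eighths of optimal. \emph{J. Comput. Biol.} 3:53--96, 1996.
\bibitem{IL} S. Istrail and F. Lam. Combinatorial algorithms for protein folding in lattice models: a survey of mathematical results. \emph{Commun. Inf. Syst.} 9:303--346, 2009.
\bibitem{NSZ} A. Nayak, A. Sinclair, and U. Zwick. Spatial codes and the hardness of string folding problems. \emph{J. Comput. Biol.} 6:13--36, 1999.
\bibitem{Newman} A. Newman. A new algorithm for protein folding in the HP model. In \emph{Proc. 13th ACM-SIAM Symposium on Discrete Algorithms}, pages 876--884, 2002.
\bibitem{PW} J. Pach and R. Wenger. Embedding planar graphs at fixed vertex locations. \emph{Graphs Combin.} 17:717--728, 2001.
\bibitem{Petrank} E. Petrank. The hardness of approximation: gap location. \emph{Comput. Complexity} 4:133--157, 1994.
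\bibitem{SZ} L. J. Schulman and D. Zuckerman. Asymptotically good codes correcting insertions, deletions, and transpositions. \emph{IEEE Trans. Inform. Theory} 45:2552--2557, 1999.
\bibitem{Woeginger} G. J. Woeginger. There is no asymptotic PTAS for two-dimensional vector packing. \emph{Inform. Process. Lett.} 64:293--297, 1997.
\end{thebibliography}
\end{document}
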